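\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\Lop}{\mathcal L}

\begin{document}
\title{\large\bf Support Sizes of Optimal Designs for Multinomial Logistic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many experimental settings an optimal design for a multinomial logistic model may need. For the multinomial logit model with $J$ categories and one continuous factor, every design is dominated in the Loewner order by one with at most $|B+B|+1$ settings, where $B$ is the set of slopes. This bound is attained, and the worst case is $J^2/2+O(J)$ settings, although there are only $2(J-1)$ parameters. The de la Garza phenomenon therefore fails for this model. For the three ordinal logit models with proportional odds, the worst case is exactly $2(J-1)$. With two or more factors, we prove a result for general real-analytic models: on an open dense set of design regions, D-optimal designs need as many settings as the affine dimension of the set of information matrices. For the multinomial logit model with $d$ factors and generic slopes, this number is $\binom J2\binom{d+2}2$, and no region needs more.
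\end{abstract}

\section{Introduction}

Responses with three or more categories are common in clinical trials, toxicology and manufacturing. In many such experiments, changing the experimental setting is a large part of the cost. In the house flies study of Zocchi and Atkinson (1999), for instance, each dose requires a separate run of a radiation device. An experimenter thus wants to know how many distinct settings a good design calls for. The same number determines the dimension of a numerical search for the design.

For univariate responses with one factor, there is a well-developed answer. A model with $p$ parameters has the {\it de la Garza phenomenon} if every design can be matched or improved by one with at most $p$ settings (de la Garza, 1954). Yang and Stufken (2009) proved this for binary logistic regression. Yang (2010), Dette and Melas (2011) and Yang and Stufken (2012) extended it to many nonlinear models. Results for several factors rely on special design regions (Yang, Zhang and Huang, 2011) or on additional geometric conditions (Dette, Liu and Yue, 2020).

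For multinomial responses, Bu, Majumdar and Yang (2020) derived the Fisher information for twelve models, given by four logit links and three odds structures. They showed that {\it estimability} requires fewer settings than parameters: a main-effects model with $d$ factors needs only $d+1$. Ai, Ye and Yu (2023) and Dang, Yu and Sun (2025) studied D-optimal designs for continuation-ratio and adjacent-categories models with general links. Less is known about the number of settings that {\it optimality} requires. The closest work is that of Hao and Yang (2020), who obtained complete classes for particular multinomial logistic models with few categories. For general $J$, the algorithm of Huang et al.\ (2024) comes with Carath\'eodory's bound $p(p+1)/2$, while the designs it reports are often much smaller.

The goal of this paper is to find the true worst case, for any number $J$ of categories. We reach three conclusions, summarized in Table~\ref{tab}.
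\begin{itemize}
\item[(i)] With one factor, the number of settings in the multinomial logit model is bounded in terms of the sumset of the slopes. The bound equals $p$ for equally spaced slopes. It is attained for a family of slopes with about $J^2/2$ distinct sums, so no bound linear in $p$ is possible.
\item[(ii)] With one factor and proportional odds, the worst case for each of the three ordinal links is exactly $2(J-1)$.
\item[(iii)] With two or more factors, the dimension-counting bound is attained by D-optimal designs on generic regions. This holds for general analytic models, including all twelve multinomial ones. Gruber (1988) proved the corresponding result for first-order linear regression.
\end{itemize}

\begin{table}[ht]
\caption{Worst-Case Numbers of Settings for Main-Effects Models}\label{tab}
\centering\footnotesize
\begin{tabular}{l|cc}\hline\hline
Model & One factor, all criteria & $d\ge2$ factors, D-criterion\\ \hline
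Baseline or adjacent, {\it npo} & $J^2/2+O(J)$ & $\binom J2\binom{d+2}2$\\
Cumulative, {\it npo} & between $2J-2$ and $6J-9$ & $(2J-3)\binom{d+2}2$\\
Continuation-ratio, {\it npo} & between $2J-2$ and $3J-3$ & $(J-1)\binom{d+2}2$\\
Three ordinal links, {\it po} & $2J-2$ & $\Delta$ of Theorem~\ref{thm:generic}\\
Baseline, {\it po} & $2$ & $\Delta$ of Theorem~\ref{thm:generic}\\ \hline\hline
\end{tabular}
\end{table}

Section~\ref{sec:model} describes the models. Section~\ref{sec:upper} gives complete classes for one factor, and Section~\ref{sec:lower} shows that the sumset bound is sharp. Section~\ref{sec:multi} treats several factors, and Section~\ref{sec:disc} discusses what remains open. All proofs are in the Appendix.

\section{Multinomial Logistic Models and Their Fisher Information}\label{sec:model}

At a setting $x\in\R^d$, the response falls into category $j$ with probability $\pi_j>0$, $j=1,\dots,J$. Write $\gamma_j=\pi_1+\dots+\pi_j$, with $\gamma_0=0$, and $g_j=\gamma_j(1-\gamma_j)$. For $j<J$, the baseline-category, cumulative, adjacent-categories and continuation-ratio logits $\eta_j$ are, respectively,
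\[
\log\frac{\pi_j}{\pi_J},\qquad \log\frac{\gamma_j}{1-\gamma_j},\qquad \log\frac{\pi_j}{\pi_{j+1}},\qquad \log\frac{\pi_j}{1-\gamma_j}.
\]
We consider main-effects models. These are $\eta_j=\alpha_j+\beta_j^Tx$ under non-proportional odds ({\it npo}), and $\eta_j=\alpha_j+\zeta^Tx$ under proportional odds ({\it po}). Under partial proportional odds ({\it ppo}), some factors are of each kind. For the cumulative link, settings must satisfy $\eta_1<\dots<\eta_{J-1}$.

Write $\eta=X(x)\theta$ with $\theta\in\R^p$. By Bu et al.\ (2020), the information in one observation is $F(x)=X(x)^TU(x)X(x)$. The matrix $U=(u_{jk})$ is positive definite of order $J-1$, and its nonzero entries on and above the diagonal are
\[
\begin{array}{ll}
\text{baseline:}& u_{jj}=\pi_j(1-\pi_j),\quad u_{jk}=-\pi_j\pi_k;\\
\text{cumulative:}& u_{jj}=g_j^2(\pi_j^{-1}+\pi_{j+1}^{-1}),\quad u_{j,j+1}=-g_jg_{j+1}/\pi_{j+1};\\
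\text{adjacent:}& u_{jk}=\gamma_j(1-\gamma_k);\\
\text{continuation:}& u_{jj}=\pi_j(1-\gamma_j)/(1-\gamma_{j-1}).
\end{array}
\]

The baseline-category and adjacent-categories {\it npo} models are linear reparametrizations of each other. We call either one the {\it multinomial logit model}, and write it as
\[
\pi_j=y_j/S,\qquad y_j=a_j\exp(b_j^Tx),\qquad S=y_1+\dots+y_J .
\]
Only the ratios $a_j/a_J>0$ and the differences $b_j-b_J$ matter. Let $e_1,\dots,e_{J-1}$ be the unit vectors of $\R^{J-1}$ and put $e_J=0$. In the baseline parametrization,
\begin{equation}\label{eq:U}
U=S^{-2}\sum_{1\le j<k\le J}y_jy_k(e_j-e_k)(e_j-e_k)^T .
\end{equation}

A design $\xi$ is a finitely supported probability measure, with information matrix $F(\xi)=\int F\,d\xi$ at a fixed $\theta$. A design is D-optimal if it maximizes $|F(\xi)|$. On a compact region that admits a nonsingular design, all D-optimal designs have the same matrix $M$. A design with nonsingular matrix $M$ is D-optimal if and only if its {\it sensitivity function} $\tr M^{-1}F(x)$ is at most $p$ on the region, and then equality holds on its support (Kiefer, 1974).

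We say that $\xi^*$ {\it dominates} $\xi$ if $F(\xi^*)-F(\xi)$ is nonnegative definite. Then $\xi^*$ is at least as good under all the usual criteria. It also dominates $\xi$ in every linear submodel that contains $\theta$. For one factor and a compact interval $I$, let $k_{\max}=k_{\max}(\theta,I)$ be the least $k$ such that every design on $I$ is dominated by one on $I$ with at most $k$ points.

\section{Complete Classes for One Factor}\label{sec:upper}

In the multinomial logit model with one factor, let $B$ be the set of distinct values among $b_1,\dots,b_J$. Define
\[
B+B=\{b+b':b,b'\in B\},\qquad s=|B+B| .
\]
Let $\tau\in\{0,1,2\}$ count how many of $\min B$ and $\max B$ are shared by two or more categories, with $\tau=2$ if $|B|=1$.

\begin{theorem}\label{thm:sumset}
Consider the multinomial logit model with one factor on a compact interval. Every design is dominated by one with at most $s-1+\tau$ points, of which at most $s-1$ are interior. In particular,
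\[
k_{\max}\le (J^2+J-2)/2 .
\]
The D-optimal design is unique and has at most $s-1+\tau$ points.
\end{theorem}

The dominating design is a generalized Gauss quadrature of the original one. It keeps the intercept block and the mixed block of the information matrix, and it increases the slope block. The strategy of improving one principal block comes from Yang and Stufken (2012), and the use of principal representations from Dette and Melas (2011). What we add is a Chebyshev system, indexed by $B+B$, for which all terms of the slope block increase together.

For $J=2$ the theorem gives the two-point result of Yang and Stufken (2009). For $J$ equally spaced slopes it gives $2(J-1)=p$ points. The bound does not grow with $J$ when the number of distinct slopes is fixed. The same method applies to the ordinal models.

\begin{theorem}\label{thm:po}
Consider the cumulative, adjacent-categories or continuation-ratio {\it po} model with one factor. Then $k_{\max}\le2(J-1)$ for every $\theta$ and $I$. For each of these models and each $J$, there are $\theta$ and $I$ for which every D-optimal design has at least $2(J-1)$ points. For the baseline-category {\it po} model, $k_{\max}=2$.
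\end{theorem}

For small $J$, Theorem~\ref{thm:po} overlaps with results of Hao and Yang (2020), and we claim no priority in those cases. The lower bound uses widely separated response curves, as in the limiting designs of Fan and Chaloner (2004).

\begin{remark}
For the cumulative and continuation-ratio {\it npo} models, the matrices $F(x)$ span a space of dimension at most $3(2J-3)$ and $3(J-1)$, respectively. The ray through $F(\xi)$ leaves the convex hull of $F(I)$ at a boundary point, so Carath\'eodory's theorem bounds $k_{\max}$ by the same numbers. The {\it po} submodels give the lower bound $2(J-1)$ on the worst case. These are the remaining one-factor entries of Table~\ref{tab}.
\end{remark}

\section{Failure of the de la Garza Phenomenon}\label{sec:lower}

Theorem~\ref{thm:sumset} allows quadratically many points, and we now show that they can all be needed. Call a finite set $B$ with $|B|\ge3$ {\it midpoint-generated} if it contains $(\min B+\max B)/2$, and each element other than $\min B$ and $\max B$ is the average of two other elements.

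\begin{theorem}\label{thm:sharp}
Let $B$ be midpoint-generated. Consider the multinomial logit model with $J=|B|+2$ categories, in which each extreme slope is used twice and every other slope once. There are intercepts for which the following holds on every compact interval. Let $\xi$ be any design with at least two points, of which at most $s-1$ are interior. Then
\begin{itemize}
\item[(1)] $\xi$ is the unique A-optimal design for $L^{1/2}\theta$, that is, the unique minimizer of $\tr LF(\cdot)^{-1}$, for some positive definite $L$;
\item[(2)] $\xi$ is the unique maximizer of $|M_0+F(\cdot)|$ for some positive definite prior information matrix $M_0$.
\end{itemize}
Consequently $k_{\max}=|B+B|+1$, which is the bound of Theorem~\ref{thm:sumset}.
\end{theorem}

The key step is to find a positive definite $N_0$ such that $\tr N_0U(x)$ is constant in $x$. Small perturbations of $N_0$ then certify the optimality of designs with arbitrarily placed points. Midpoint relations make such an $N_0$ possible. About $|B|$ relations suffice, so almost all of the sums can remain distinct.

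\begin{corollary}\label{cor:quad}
For the multinomial logit model with one factor and $J\ge5$,
\[
\frac{J^2-5J+12}{2}\ \le\ \max_{\theta,I}k_{\max}(\theta,I)\ \le\ \frac{J^2+J-2}{2}.
\]
For each $I$, the lower bound holds on a nonempty open set of parameters, and so also for some models with distinct slopes. It exceeds $p=2(J-1)$ for all $J\ge7$.
\end{corollary}

\begin{example}
Take $J=7$ with slopes $0,0,1,2,4,8,8$. Then
\[
B+B=\{0,1,2,3,4,5,6,8,9,10,12,16\}.
\]
Two settings make all $12$ parameters estimable, but for suitable intercepts some optimal designs need $13$. With $J=20$ the same construction has $38$ parameters and needs $156$ settings. \hfill$\Box$
\end{example}

\section{D-optimal Designs with Two or More Factors}\label{sec:multi}

\subsection{Generic design regions}

Our next result is not specific to categorical responses. Let $\Omega\subset\R^d$ be open and connected. Let $F$ be a real-analytic map from $\Omega$ to the nonnegative definite $p\times p$ matrices, such that some design on $\Omega$ is nonsingular. Let $V$ be the space of functions spanned by the entries of $F$, and put
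\[
W=V+\R1,\qquad \Delta=\dim W-1 .
\]
Thus $\Delta$ is the dimension of the affine hull of $F(\Omega)$. For a compact $\X\subset\Omega$ that admits a nonsingular design, let $m(\X)$ be the least number of points in a D-optimal design on $\X$. We give the nonempty compact subsets of $\Omega$ the Hausdorff metric.

\begin{theorem}\label{thm:generic}
Suppose that the derivative of $F$ has rank at least two at some point.
\begin{itemize}
\item[(1)] Always $m(\X)\le\Delta+1$. Moreover $m(\X)\le\Delta$ unless the sensitivity function of the D-optimal design is constant on all of $\Omega$.
\item[(2)] The regions $\X$ with $m(\X)\ge\Delta$ form an open dense set.
\end{itemize}
\end{theorem}

Part (1) is Carath\'eodory's bound. Part (2) says that it cannot be improved for any such model, or near any region. In particular, it is attained on finite sets of candidate settings. For linear regression with $F(x)=xx^T$ we have $\Delta=d(d+1)/2$, the number found by Gruber (1988).

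\begin{corollary}\label{cor:count}
For each of the twelve main-effects models with $d\ge2$ and each $\theta$, we have $m(\X)\le\Delta$, with equality on an open dense set of regions. For an {\it npo} model whose slope vectors $\beta_1,\dots,\beta_{J-1}$ are linearly independent over the rationals,
\[
\Delta=\nu\binom{d+2}{2},\qquad
\nu=\begin{cases}J(J-1)/2&\text{baseline or adjacent,}\\ 2J-3&\text{cumulative,}\\ J-1&\text{continuation-ratio.}\end{cases}
\]
\end{corollary}

\begin{example}
The trauma trial analyzed by Bu et al.\ (2020) uses a cumulative {\it npo} model with $J=5$. With a second factor, this model has $12$ parameters and is estimable from $3$ settings. For generic slopes and a generic region, every D-optimal design has at least $42$ settings. \hfill$\Box$
\end{example}

\subsection{A standard design region}

The regions in Theorem~\ref{thm:generic} may be irregular. Quadratic growth in $J$ also occurs on a ball of fixed dimension.

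\begin{theorem}\label{thm:ball}
Let $J\ge6$ be even. For the multinomial logit model on the unit ball of $\R^4$, which has $5(J-1)$ parameters, there is a $\theta$ for which every D-optimal design has at least $J^2/16$ points.
\end{theorem}

The slopes are placed on two orthogonal circles, a familiar way to obtain Voronoi diagrams with quadratically many facets.

\section{Discussion}\label{sec:disc}

The small supports that suffice for estimability in multinomial models do not carry over to optimality. For a numerical search with one factor, Theorems~\ref{thm:sumset} and~\ref{thm:po} give numbers of points that are safe for every criterion. Corollary~\ref{cor:quad} shows that restricting the search to $p$ points is not safe in general. Our lower bounds concern exact optimality. Some weights may be very small, and designs with fewer settings may still be highly efficient.

Three questions are left open. First, the one-factor lower bound covers A-optimality after reparametrization and D-optimality with prior information, but not the plain D-criterion. We do not know whether a one-factor D-optimal design can need more than $2(J-1)$ points. Second, the bounds in Corollary~\ref{cor:quad} differ by $3J-7$, and we do not know whether the de la Garza phenomenon holds for $3\le J\le6$. Third, for the cumulative and continuation-ratio {\it npo} models with one factor, we have found the order of growth but not the constant.

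\appendix
\section{Proofs}

\subsection{Preliminary lemmas}

Let $\Lambda=\{\lambda_1<\dots<\lambda_s\}$, and let $\Lambda_2\subset\Lambda$ contain $\lambda_2,\dots,\lambda_{s-1}$. Let $\epsilon_-$ and $\epsilon_+$ be the indicators of $\lambda_1\in\Lambda_2$ and $\lambda_s\in\Lambda_2$, and put $\epsilon=\epsilon_-+\epsilon_+$. If $s=1$ we require $\Lambda_2=\Lambda$. Put $m_\lambda=2$ on $\Lambda_2$ and $m_\lambda=1$ otherwise, and define
\[
\Lop=\prod_{\lambda\in\Lambda}\Big(\frac d{dx}-\lambda\Big)^{m_\lambda},\qquad
\T=\ker\Lop=\operatorname{span}\{e^{\lambda x}\ (\lambda\in\Lambda),\ xe^{\lambda x}\ (\lambda\in\Lambda_2)\}.
\]
The dimension of $\T$ is $n=2s-2+\epsilon$. By Rolle's theorem, a nonzero element of $\T$ has at most $n-1$ real zeros, counted with multiplicity. Hence Hermite interpolation from $\T$ at $n$ nodes is uniquely solvable. Also, a measure on $n$ or fewer given points is determined by its integrals over $\T$.

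\begin{lemma}\label{lem:sign}
Let $f$ be smooth, and let $\Lop f$ have constant sign $\sigma\ne0$ on $\R$. If $\varphi\in\T$ interpolates $f$ at $z_1\le\dots\le z_n$, then $f-\varphi$ has the sign of $\sigma\prod_i(x-z_i)$.
\end{lemma}

\begin{proof}
Apply the $n$ factors $e^{\lambda x}\frac d{dx}e^{-\lambda x}$ of $\Lop$ to $f-\varphi$ in turn. Each removes at most one zero, and $\Lop(f-\varphi)$ has none. So $f-\varphi$ has exactly $n$ zeros, each factor removes exactly one, and all zeros stay in $[z_1,z_n]$. At each step the function is therefore monotone, after multiplication by $e^{-\lambda x}$, to the right of its last zero. Its sign there is preserved by the step, and so equals $\sigma$.
\end{proof}

Let $I=[x_-,x_+]$. Define the {\it count} of a finitely supported positive measure on $I$ as twice its number of interior atoms plus its number of endpoint atoms. We use the following theorem on principal representations (Karlin and Studden, 1966, Chapter II, Sections 2 and 3). If $\mu$ has count at least $n$, then there are exactly two positive measures of count $n$ with the same integrals over $\T$ as $\mu$, and exactly one of them has an atom at $x_+$.

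\begin{lemma}\label{lem:quad}
Let $X(x)=(X_0,\,xX_1)$. Let $Q$ be a positive function in $\T$, and suppose that $Q(x)U(x)=\sum_{\lambda\in\Lambda}e^{\lambda x}U_\lambda$. Suppose also that each $X_1^TU_\lambda X_1$ is nonnegative definite, and that $U_\lambda X_1=0$ for $\lambda\notin\Lambda_2$. Then every design $\xi$ on $I$ is dominated by a design $\xi^*$ with at most $s-1+\epsilon$ points, of which at most $s-1$ are interior. Moreover, either $\xi^*=\xi$ or $F(\xi^*)\ne F(\xi)$.
\end{lemma}

\begin{proof}
Put $\mu=\xi/Q$. If $\mu$ has count less than $n$, then $\xi^*=\xi$ meets the bounds. Otherwise let $\mu^*$ be the measure of count $n$ above that has an atom at $x_+$ if and only if $\epsilon_+=1$. By parity, it has an atom at $x_-$ if and only if $\epsilon_-=1$, and it has $s-1$ interior atoms. Since $Q\in\T$, the measure $\xi^*=Q\mu^*$ is a design.

For $\lambda\in\Lambda_2$,
\[
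\Lop(x^2e^{\lambda x})=2e^{\lambda x}\prod_{\lambda'\ne\lambda}(\lambda-\lambda')^{m_{\lambda'}} .
\]
This is positive if $\epsilon_+=1$ and negative if $\epsilon_+=0$, whatever the value of $\lambda$. Let $\varphi\in\T$ interpolate $x^2e^{\lambda x}$ at the atoms of $\mu^*$, doubly at the interior ones. In both cases Lemma~\ref{lem:sign} gives $x^2e^{\lambda x}\le\varphi$ on $I$, with equality only at these atoms. Hence
\[
\delta_\lambda:=\int x^2e^{\lambda x}\,d(\mu^*-\mu)=\int(\varphi-x^2e^{\lambda x})\,d\mu\ \ge0 .
\]
If $\delta_\lambda=0$, then $\mu$ is carried by the atoms of $\mu^*$, and so $\mu=\mu^*$.

The entries of $QF$ outside the slope block belong to $\T$. Therefore $F(\xi^*)-F(\xi)$ vanishes outside that block, where it equals $\sum_{\lambda\in\Lambda_2}\delta_\lambda X_1^TU_\lambda X_1$. This matrix is nonnegative definite. It is nonzero if $\mu\ne\mu^*$, because $U$ is positive definite and $X_1\neq0$ in our models.
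\end{proof}

\begin{lemma}\label{lem:lsc}
Consider the D-criterion, or the criterion $\tr LM^{-1}$ with $L$ positive definite. Let compact sets $\mathcal F_i$ of nonnegative definite matrices converge in the Hausdorff metric to $\mathcal F$, whose convex hull contains a nonsingular matrix. Then the optimal matrices in the convex hulls converge. If the optimal matrix for $\mathcal F$ is not a convex combination of fewer than $m$ elements of $\mathcal F$, the same holds for $\mathcal F_i$ when $i$ is large.
\end{lemma}

\begin{proof}
The convex hulls converge, and the optimizer for $\mathcal F$ is unique. So the optimizers converge to it. Given representations with fewer than $m$ terms for infinitely many $i$, pass to a subsequence along which the weights and matrices converge.
\end{proof}

\subsection{Proofs for Section~\ref{sec:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:sumset}]
Take $Q=S^2$ and $\Lambda=B+B$. By \eqref{eq:U},
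\[
U_\lambda=\sum_{j<k:\ b_j+b_k=\lambda}a_ja_k(e_j-e_k)(e_j-e_k)^T
\]
is nonnegative definite. It vanishes at $\lambda=2\min B$ unless that slope is shared, and likewise at $2\max B$. So Lemma~\ref{lem:quad} applies with $\epsilon=\tau$. If $|B|\ge2$, then $s\le|B|(|B|+1)/2$ and $\tau\le J-|B|$, which gives the bound in terms of $J$. If $|B|=1$, then $s-1+\tau=2$.

By the last assertion of Lemma~\ref{lem:quad}, every D-optimal design has at most $s-1+\tau$ points. The average of two D-optimal designs is D-optimal, so the union of their supports also obeys this bound. The two designs have the same information matrix. By \eqref{eq:U}, they give the same integrals to $e^{\lambda x}/Q$ and $xe^{\lambda x}/Q$ for all $\lambda\in\Lambda'=\{b_j+b_k:j\ne k\}$. These functions form a Chebyshev system of dimension $2|\Lambda'|$. If $|B|\ge2$, then $s\le|\Lambda'|+|B|-\tau$ and $|B|-1\le|\Lambda'|$, so $s-1+\tau\le2|\Lambda'|$. The last inequality also holds if $|B|=1$. Hence the two designs coincide.
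\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:po}]
{\it Upper bounds.} Here $X_1={\bf 1}$, the vector of ones. If $\zeta=0$, then $U$ is constant and Lemma~\ref{lem:quad} with $\Lambda=\{0\}$ gives two points. Otherwise we rescale $x$ so that $\zeta=1$. Put $q=J-1$.

The adjacent-categories model is a submodel of the multinomial logit model with $b_j=J-j$. Theorem~\ref{thm:sumset} applies with $s=2J-1$ and $\tau=0$.

For the baseline model, \eqref{eq:U} gives $\Lambda=\{0,1,2\}$ with $U_0=0$ and $U_2{\bf 1}=0$. Lemma~\ref{lem:quad} with $\Lambda_2=\{1\}$ gives two points. One point does not suffice, because a one-point design is singular.

For the other two links, put $t_j=e^{\eta_j}$ and $Q=\prod_{j=1}^q(1+t_j)^2$. This is a polynomial of degree $2q$ in $z=e^x$. Call a function {\it good} if its product with $Q$ is a polynomial in $z$ with nonnegative coefficients, no constant term, and degree less than $2q$. For the continuation-ratio link,
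\begin{equation}\label{eq:cr}
u_{jj}=\frac{t_j}{(1+t_j)^2}\prod_{l<j}\frac1{1+t_l}
\end{equation}
is good. For the cumulative link, $\gamma_j=t_j/(1+t_j)$. For $j<k$ we have $\gamma_k-\gamma_j=\kappa_{jk}\gamma_k(1-\gamma_j)$, where $\kappa_{jk}=1-e^{\alpha_j-\alpha_k}>0$, and $\kappa_{jk}=1$ if $j=0$ or $k=J$. Using also $(g_j-g_{j-1})/\pi_j=1-\gamma_j-\gamma_{j-1}$, we get
\begin{equation}\label{eq:cum}
-u_{j,j+1}=\frac{\gamma_j(1-\gamma_{j+1})}{\kappa_{j,j+1}},\qquad
\sum_ku_{jk}=g_j(\gamma_{j+1}-\gamma_{j-1}).
\end{equation}
The row sum equals $\kappa_{j-1,j+1}g_j\gamma_{j+1}(1-\gamma_{j-1})$, so both functions are good. Thus, for both links, the entries of $U$ are linear combinations of good functions and ${\bf 1}^TU{\bf 1}$ is good. Lemma~\ref{lem:quad} applies with $\Lambda=\{0,\dots,2q\}$ and $\epsilon=0$, and gives $2q$ points.

{\it Lower bound.} Take $\eta_j=x+jR$ and $I=[-JR,0]$, and let $R\to\infty$. Let $f_j(t)\in\R^J$ have entry $1$ in position $j$, entry $t$ in position $J$, and zeros elsewhere. After a linear reparametrization,
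\[
F(x)=\sum_{j,k\le q}u_{jk}\,f_j(\eta_j)f_k(\eta_k)^T .
\]
Put $\omega(t)=1/(2+2\cosh t)$. For all three links, $u_{jj}\le Ce^{-|\eta_j|}$ with $C$ independent of $R\ge1$, and $u_{jj}-\omega(\eta_j)\to0$ uniformly for bounded $\eta_j$. For the continuation-ratio link this follows from \eqref{eq:cr}. For the cumulative link it follows from
\[
u_{jj}=g_j\Big\{\frac{1-\gamma_j}{\kappa_{j-1,j}(1-\gamma_{j-1})}+\frac{\gamma_j}{\kappa_{j,j+1}\gamma_{j+1}}\Big\}.
\]
For the adjacent link, $u_{jj}=g_j$. If $\eta_j\le0$, then $\pi_1\le\dots\le\pi_j\le e^{\eta_j}$, and the case $\eta_j\ge0$ is symmetric. For bounded $\eta_j$, categories $j$ and $j+1$ carry all the probability in the limit.

Now $u_{jk}^2\le u_{jj}u_{kk}$, and at most one $|\eta_j|$ is less than $R/2$. Hence $F(I)$ converges in the Hausdorff metric to
\[
\mathcal F=\{0\}\cup\{\omega(t)f_j(t)f_j(t)^T:t\in\R,\ 1\le j\le q\}.
\]
Let $c>0$ solve $(q+1)c\tanh(c/2)=2$. Equal weights on the $2q$ elements with $t=\pm c$ give $M=\omega(c)\operatorname{diag}(1/q,\dots,1/q,c^2)$. The sensitivity at $t$ is $(q+t^2/c^2)\omega(t)/\omega(c)$. As a function of $t^2$, $(q+1)\omega(c)/\omega(t)$ is strictly convex, and by the choice of $c$ its tangent at $c^2$ is $q+t^2/c^2$. So the sensitivity is at most $q+1=p$, with equality only at $t=\pm c$.

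Thus $M$ is optimal, and only these $2q$ elements can occur in a representation of it. All of them must occur, since $M_{jj}>0$ and $M_{jJ}=0$ for each $j\le q$. Lemma~\ref{lem:lsc} completes the proof.
\end{proof}

\subsection{Proofs for Section~\ref{sec:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For a symmetric matrix $N'$ of order $J-1$, \eqref{eq:U} gives
\begin{equation}\label{eq:pairs}
S^2\tr N'U=\sum_{j<k}n_{jk}y_jy_k,\qquad n_{jk}=(e_j-e_k)^TN'(e_j-e_k).
\end{equation}
The numbers $n_{jk}$, $1\le j<k\le J$, can be prescribed arbitrarily.

{\it Step 1: intercepts and a positive definite $N_0$ with $\tr N_0U\equiv1$.}
Let $\ell=\min B$, $u=\max B$, $c=(\ell+u)/2$ and $B^\circ=B\setminus\{\ell,u\}$. For each $b\in B^\circ$ choose $b^-<b<b^+$ in $B$ with average $b$, taking $c^-=\ell$ and $c^+=u$. Consider the random walk that moves from $b$ to $b^-$ or $b^+$ with equal probabilities. Let $T_b$ be its expected time to reach $\{\ell,c,u\}$, which is finite. Then
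\[
2T_b-T_{b^-}-T_{b^+}=2\qquad(b\in B^\circ,\ b\ne c).
\]

For small $\varepsilon,\delta>0$, put $A_\ell=A_u=1$ and $A_b=\varepsilon\delta^{T_b}$ for $b\in B^\circ$. Give the category with slope $b\in B^\circ$ the value $a_j=A_b$. Give each of the four categories with an extreme slope the value $a_j=1/2$.

For $z\in\R^J$, let $z_b$ be the sum of the coordinates of the categories with slope $b$. Let $v_\ell$ and $v_u$ be the differences of the two coordinates with slope $\ell$ and with slope $u$. Define a symmetric matrix $\Gamma$ by
\[
z^T\Gamma z=v_\ell^2+v_u^2+\sum_{b\in B^\circ}\Big(z_b^2-\frac{A_b^2}{A_{b^-}A_{b^+}}\,z_{b^-}z_{b^+}\Big).
\]
All diagonal entries of $\Gamma$ equal $1$. At $z=y(x)$ we have $v_\ell=v_u=0$ and $z_b=A_be^{bx}$, so $y^T\Gamma y\equiv0$.

We claim that $\Gamma$ is positive definite on the hyperplane $\sum_jz_j=0$. Put $\hat z_b=z_b$ for $b\in B^\circ$, and $\hat z_b=\varepsilon z_b$ for $b\in\{\ell,u\}$. Then
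\[
z^T\Gamma z=v_\ell^2+v_u^2+\sum_{b\in B^\circ}\hat z_b^2-\hat z_\ell\hat z_u-\delta^2\sum_{b\in B^\circ\setminus\{c\}}\hat z_{b^-}\hat z_{b^+},
\]
and the hyperplane is $\hat z_u=-\hat z_\ell-\varepsilon\sum_{B^\circ}\hat z_b$. Eliminate $\hat z_u$. As $\varepsilon,\delta\to0$, the resulting form tends to $v_\ell^2+v_u^2+\sum_{B^\circ}\hat z_b^2+\hat z_\ell^2$, which is positive definite. This proves the claim for small $\varepsilon$ and $\delta$, which we now fix.

Let $N_0=(\Gamma_{jk}-\Gamma_{jJ}-\Gamma_{Jk}+\Gamma_{JJ})_{j,k<J}$. It represents $\Gamma$ on the hyperplane, so it is positive definite. Its coefficients in \eqref{eq:pairs} are $n_{jk}=2-2\Gamma_{jk}$. Therefore $S^2\tr N_0U=S^2-y^T\Gamma y=S^2$.

{\it Step 2: a certificate for $\xi$.}
Choose a set $Z$ that contains the support of $\xi$ and consists of $x_-$, $x_+$ and exactly $s-1$ interior points. Take $\Lambda=\Lambda_2=B+B$, so that $\dim\T=2s$. The function $S^2$ is a positive combination of the $e^{\lambda x}$, $\lambda\in\Lambda$, and hence $\Lop(x^2S^2)>0$. Let $\varphi\in\T$ interpolate $x^2S^2$ on $Z$, doubly at the interior points. By Lemma~\ref{lem:sign}, $x^2S^2\le\varphi$ on $I$, with equality exactly on $Z$.

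Every $\lambda\in\Lambda$ equals $b_j+b_k$ for two {\it distinct} categories. Indeed, the extreme slopes are repeated, and $2b=b^-+b^+$ for $b\in B^\circ$. By \eqref{eq:pairs}, there are symmetric $N_1$ and $N_2$ with $\varphi/S^2=\tr N_1U+2x\tr N_2U$. We have
\[
F(x)=\begin{pmatrix}U&xU\\xU&x^2U\end{pmatrix},\qquad\text{and we put}\qquad
N=\begin{pmatrix}\kappa N_0-N_1&-N_2\\-N_2&N_0\end{pmatrix}.
\]
For large $\kappa$ the matrix $N$ is positive definite, and on $I$,
\begin{equation}\label{eq:cert}
\tr NF(x)=\kappa+x^2-\varphi/S^2\le\kappa,\quad\text{with equality exactly on }Z.
\end{equation}

{\it Step 3: optimality and uniqueness.}
The matrix $M=F(\xi)$ is nonsingular, since $\xi$ has at least two points. Put $L=MNM$, and put $M_0=\rho N^{-1}-M$ with $\rho$ so large that $M_0$ is positive definite. The functions $-\tr LM'^{-1}$ and $\log|M_0+M'|$ are strictly concave in $M'$. Their gradients at $M'=M$ are $N$ and $N/\rho$. By \eqref{eq:cert}, $M$ is the unique optimal matrix for both criteria.

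Any design with matrix $M$ is supported on $Z$, again by \eqref{eq:cert}. By \eqref{eq:pairs}, it gives the same integrals as $\xi$ to $f/S^2$ for all $f\in\T$. Since $|Z|=s+1\le2s$, it equals $\xi$. Finally, a design that dominates $\xi$ is also optimal, and so equals $\xi$. Taking $\xi$ with support $Z$ gives $k_{\max}\ge s+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quad}]
The set $B=\{0,1,2,4,\dots,2^{J-4}\}$ has $J-2$ elements. It is midpoint-generated, since $2^i$ is the average of $0$ and $2^{i+1}$. Its sumset consists of $0$, the $J-2$ powers $2^0,\dots,2^{J-3}$, and $\binom{J-3}2$ sums of two distinct powers. Thus $s+1=(J^2-5J+12)/2$. Fix $L$ as in Theorem~\ref{thm:sharp} for a design with $s+1$ points. By Lemma~\ref{lem:lsc}, the optimal designs for this $L$ have at least $s+1$ points at all nearby parameters.
\end{proof}

\subsection{Proofs for Section~\ref{sec:multi}}

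\begin{proof}[Proof of Theorem~\ref{thm:generic}]
(1) Let $M$ be the optimal matrix. By Carath\'eodory's theorem for cones, the support of any optimal design contains points $x_i$ such that the $F(x_i)$ are linearly independent and $M=\sum w_iF(x_i)$ with $w_i>0$. Taking the trace against $M^{-1}$ gives $\sum w_i=1$. So an optimal design with $m(\X)$ points has linearly independent $F(x_i)$, and $m(\X)\le\dim V\le\Delta+1$. If $m(\X)=\Delta+1$, then $V=W$, and an element of $W$ that vanishes at all the $x_i$ is zero. This applies to $\tr M^{-1}F-p$.

(2) Openness follows from Lemma~\ref{lem:lsc}. For density, let $\mathcal U$ be a nonempty open family of regions. By analyticity, every ball in $\Omega$ supports a nonsingular design. So, after shrinking $\mathcal U$, all its members admit one. Let $r$ be the maximum of $m$ on $\mathcal U$. By Lemma~\ref{lem:lsc}, we may shrink $\mathcal U$ again so that $m=r$ throughout. We suppose that $r<\Delta$ and derive a contradiction.

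{\it Step 1: an analytic family of optimal designs.}
Finite sets are dense. Hence $\{x_1,\dots,x_n\}\in\mathcal U$ whenever the $x_i$ range over certain disjoint open balls. For each choice of $r$ indices, the configurations in which those points carry an optimal design form a relatively closed set. These finitely many sets cover all configurations, so one has an interior point. After relabeling and shrinking the balls, $x_1,\dots,x_r$ always carry an optimal design.

Write $t=(x_1,\dots,x_r)$, and denote this design by $\xi_t$ and its matrix by $M_t$. Since $m=r$, its weights $w_i$ are positive and $F(x_1),\dots,F(x_r)$ are linearly independent. The Hessian of the log-determinant in the weights is then nonsingular. By the implicit function theorem, the weights and
\[
h_t(x)=\tr M_t^{-1}F(x)-p
\]
are analytic in $t$. Below we shrink the open set of values of $t$ finitely many times.

The matrix $M_t$ is not locally constant as a function of any single $x_i$. Otherwise, as $x_i$ varies in an open set, $F(x_i)$ would stay in the span of $M_t$ and the other $r-1$ matrices. Analyticity would then give $\dim V\le r<\Delta$, which is false.

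All $t$ with $h_t\equiv0$ have the same $M_t$, namely the optimal matrix on $\Omega$. Hence $h_t\not\equiv0$ for some $t$. Since $h_t\le0$ on the balls of $x_{r+1},\dots,x_n$, we can fix these points and shrink so that $h_t<0$ at each of them. Write $\X_t$ for the resulting finite set. We may also assume that $\X_t\cup\{z\}\in\mathcal U$ whenever $z$ is within a fixed small distance of one of $x_1,\dots,x_r$. Note that $\xi_t$ is the only optimal design on $\X_t$.

{\it Step 2: we may assume that $\nabla h_t(x_i)\ne0$ for all $i\le r$ and all $t$.}
The gradient of $\log|M_t|$ in $x_i$ is $w_i\nabla h_t(x_i)$. Suppose it vanishes on an open set of $t$, and fix such a $t$. By Step 1, there are $x_i'$ arbitrarily close to $x_i$ for which the corresponding $t'$ has $|M_{t'}|=|M_t|$ and $M_{t'}\ne M_t$. By strict concavity, $(\xi_t+\xi_{t'})/2$ is better than every design on $\X_t$ and every design on $\X_{t'}$. So every optimal design on $\X_t\cup\{x_i'\}$ uses both $x_i$ and $x_i'$. As $x_i'\to x_i$, these designs converge to $\xi_t$, so they also use the other $r-1$ points. This gives $m\ge r+1$, a contradiction. We can therefore shrink to make the gradients nonzero, one $i$ at a time.

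By analyticity, we may also assume that the derivative of $F$ has rank at least two at $x_1$. Shrink once more and choose a small fixed box $O$ containing $x_1$. By the implicit function theorem, we can arrange that $\nabla h_t\ne0$ on $O$ and that
\[
Z_t=\{x\in O:h_t(x)=0\}
\]
is a connected analytic hypersurface through $x_1$. By the rank condition, $F$ is not constant on $Z_t$. Any analytic function of $(t,x)$ that vanishes on every $Z_t$ is $h_t(x)$ times an analytic function, because $h_t(x)$ can be used as a local coordinate.

{\it Step 3: every $f\in W$ that vanishes at $x_1,\dots,x_r$ vanishes on $Z_t$.}
Let $z\in Z_t$, and suppose that $F(z)$ is not in the span of $F(x_1),\dots,F(x_r)$. Then $\xi_t$ is the only optimal design on $\X_t\cup\{z\}$. Choose $z'\to z$ with $h_t(z')>0$. Every optimal design on $\X_t\cup\{z'\}$ uses $z'$, by the equivalence theorem. These designs converge to $\xi_t$, so they also use $x_1,\dots,x_r$. Again $m\ge r+1$, a contradiction.

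This proves the assertion for $f\in V$. Where $h_t=0$, the constant $1$ agrees with $(h_t+p)/p\in V$. So the assertion holds for $f\in W$ as well.

{\it Step 4: moving the support points moves $Z_t$ in every possible way.}
Let $E_t$ be the space of restrictions of $W$ to $Z_t$. For a direction $\delta=(\delta_1,\dots,\delta_r)$ in $t$, put $u=\partial_\delta h_t\in V$. Differentiating the identity $h_t(x_i)=0$ gives $u(x_i)=-\nabla h_t(x_i)^T\delta_i$. By Step 2 these $r$ values are arbitrary. By Step 3, the restrictions of these functions $u$ fill all of $E_t$.

{\it Step 5: the contradiction.}
Let $f_t\in W$ be analytic in $t$, and suppose that $f_t=h_t^kg_t$ on $O$, with $k\ge1$ and $g$ analytic in $(t,x)$. Differentiate $k$ times in the direction $\delta$. On $Z_t$ this gives
\[
\partial_\delta^kf_t=k!\,u^kg_t .
\]
The left side belongs to $W$. By Step 4, $u^kg_t\in E_t$ for every $u\in E_t$. Replacing $u$ by $1+\lambda u$ and comparing powers of $\lambda$, we get $u^jg_t\in E_t$ for all $j\le k$.

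The case $j=1$ shows that $g_tE_t\subset E_t$, so all powers of $g_t$ lie in the finite-dimensional space $E_t$. Hence $g_t$ takes finitely many values on the connected set $Z_t$, and is a constant $c_t$ there. If $k\ge2$ and $c_t\ne0$, the case $j=2$ shows that $E_t$ is closed under squaring. The same argument then makes every element of $E_t$ constant, whereas $F$ is not constant on $Z_t$. Thus, when $k\ge2$, $g_t$ vanishes on every $Z_t$, and $f_t$ is divisible by $h_t^{k+1}$.

The elements of $W$ that vanish at $x_1,\dots,x_r$ form a space of dimension $\Delta+1-r\ge2$, which depends analytically on $t$. After shrinking, choose in it an analytic family $f_t$ that is not proportional to $h_t$. By Step 3, $f_t$ is divisible by $h_t$. The case $k=1$ gives $c_t=g_t(x_1)$, analytic in $t$, such that $f_t-c_th_t\in W$ is divisible by $h_t^2$. By induction it is divisible by every power of $h_t$. It therefore vanishes to infinite order at $x_1$, and so is zero on $\Omega$. This contradicts the choice of $f_t$.
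\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Take $\Omega=\R^d$, or the convex open set $\eta_1<\dots<\eta_{J-1}$ for the cumulative link. The positive function ${\bf 1}^TU{\bf 1}$ and its products with the coordinates of $x$ belong to $V$. So $x$ is a smooth function of $F(x)$, and the derivative of $F$ has rank $d$.

Along a line parallel to a coordinate axis, with coordinate $v$, a sensitivity function has the form $R_0+vR_1+v^2R_2$. Here the $R_i$ are rational in exponentials of $v$, and $R_2>0$. Clearing denominators and using the linear independence of the functions $v^ie^{\lambda v}$ shows that it is not constant. Theorem~\ref{thm:generic} gives the first assertion.

For an {\it npo} model, $V$ is spanned by the products of the $u_{jk}$ with monomials of degree at most two. The $u_{jk}$ are rational in $e^{\eta_1},\dots,e^{\eta_{J-1}}$. Under the assumption on the slopes, these exponentials and the coordinates of $x$ are algebraically independent. Hence $\dim V=\nu\binom{d+2}2$, where $\nu$ is the dimension of the span of the $u_{jk}$ as functions of freely varying $\eta$. Also $1\notin V$, because $U\to0$ when all $\eta_j\to-\infty$ with fixed differences. So $\Delta=\dim V$.

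For the multinomial logit model, \eqref{eq:U} gives $\nu=\binom J2$. For the continuation-ratio link, \eqref{eq:cr} depends on $\eta_j$ and on no later logit, so $\nu=J-1$. For the cumulative link, the span is generated by the $J-2$ entries $u_{j,j+1}$ and the $J-1$ row sums in \eqref{eq:cum}. View them as functions of $\gamma_1,\dots,\gamma_{J-1}$. Only $u_{j,j+1}$ has a pole along $\gamma_j=\gamma_{j+1}$. Among the row sums, only the $j$th is quadratic in $\gamma_j$. So they are linearly independent, and $\nu=2J-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let $J=2n$, and write $x=(x',x'')\in\R^2\times\R^2$. Put $v_j=(\cos(2\pi j/n),\sin(2\pi j/n))^T$, and take
\[
y_j=\exp(Rv_j^Tx'),\qquad y_{n+k}=\exp(Rv_k^Tx''),\qquad 1\le j,k\le n .
\]
Let $\xi$ be D-optimal, with matrix $M$. Each $\rho_{jk}=\int\pi_j\pi_{n+k}|x|^2d\xi$ is a linear function of $M$, by \eqref{eq:U}. Rotating $x'$ or $x''$ by $2\pi/n$ permutes the categories and preserves the D-criterion. Since $M$ is unique, all $\rho_{jk}$ have a common value $\rho$.

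Let $P=\pi_1+\dots+\pi_n$. Let $\psi$ be the parameter direction that adds the first coordinate $x_1$ to each of $\log y_1,\dots,\log y_n$. Then $\psi^TF(x)\psi=x_1^2P(1-P)$, which equals $1/8$ at $x_0=(1,0,1,0)/\sqrt2$. By the equivalence theorem, $pM-F(x_0)$ is nonnegative definite. Hence
\begin{equation}\label{eq:rho}
n^2\rho\ \ge\ \psi^TM\psi\ \ge\ 1/(8p).
\end{equation}

For each $x'$, call two indices $j$ {\it near} if their vectors $v_j$ bound a sector of angle $2\pi/n$ containing $x'$, making a fixed choice in case of ties. Do the same for $x''$. Put $c=\{\cos(\pi/n)-\cos(2\pi/n)\}/5$, so that $0<c\le1/5$. We claim that $\pi_j\le e^{-cR|x|}$ if $j$ is not near $x'$. If $|x''|\le4|x'|$, compare $y_j$ with the largest of $y_1,\dots,y_n$ and use $|x|\le5|x'|$. Otherwise the largest $y_{n+k}$ is at least $e^{R|x''|/2}$, so $\pi_j\le e^{-R|x''|/4}\le e^{-R|x|/5}$. The same bound holds for $\pi_{n+k}$ if $k$ is not near $x''$.

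Each setting has four pairs $(j,k)$ with both indices near. If $\xi$ has fewer than $n^2/4$ points, some pair belongs to none of them. For that pair,
\[
\rho\le\sup_{t\ge0}t^2e^{-cRt}\le(cR)^{-2}.
\]
This contradicts \eqref{eq:rho} when $R$ is large.
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Ai, M., Ye, Z. and Yu, J. (2023). Locally D-optimal designs for hierarchical response experiments. {\it Statist. Sinica} {\bf 33}, 381--399.
\item Bu, X., Majumdar, D. and Yang, J. (2020). D-optimal designs for multinomial logistic models. {\it Ann. Statist.} {\bf 48}, 983--1000.
\item Dang, H., Yu, J. and Sun, F. (2025). D-optimal designs for ordinal response experiments. {\it Statist. Sinica}, doi:10.5705/ss.202025.0075.
\item de la Garza, A. (1954). Spacing of information in polynomial regression. {\it Ann. Math. Statist.} {\bf 25}, 123--130.
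\item Dette, H., Liu, X. and Yue, R.-X. (2020). Design admissibility and de la Garza phenomenon in multi-factor experiments. arXiv:2003.09493.
\item Dette, H. and Melas, V. B. (2011). A note on the de la Garza phenomenon for locally optimal designs. {\it Ann. Statist.} {\bf 39}, 1266--1281.
\item Fan, S. K. and Chaloner, K. (2004). Optimal designs and limiting optimal designs for a trinomial response. {\it J. Statist. Plann. Inference} {\bf 126}, 347--360.
\item Gruber, P. M. (1988). Minimal ellipsoids and their duals. {\it Rend. Circ. Mat. Palermo} {\bf 37}, 35--64.
\item Hao, S. and Yang, M. (2020). Support point of locally optimal designs for multinomial logistic regression models. {\it J. Statist. Plann. Inference} {\bf 209}, 144--159.
\item Huang, Y., Li, K., Mandal, A. and Yang, J. (2024). ForLion: a new algorithm for D-optimal designs under general parametric statistical models with mixed factors. arXiv:2309.09367.
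\item Karlin, S. and Studden, W. J. (1966). {\it Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience, New York.
\item Kiefer, J. (1974). General equivalence theory for optimum designs (approximate theory). {\it Ann. Statist.} {\bf 2}, 849--879.
\item Yang, M. (2010). On the de la Garza phenomenon. {\it Ann. Statist.} {\bf 38}, 2499--2524.
\item Yang, M. and Stufken, J. (2009). Support points of locally optimal designs for nonlinear models with two parameters. {\it Ann. Statist.} {\bf 37}, 518--541.
\item Yang, M. and Stufken, J. (2012). Identifying locally optimal designs for nonlinear models: a simple extension with profound consequences. {\it Ann. Statist.} {\bf 40}, 1665--1681.
\item Yang, M., Zhang, B. and Huang, S. (2011). Optimal designs for generalized linear models with multiple design variables. {\it Statist. Sinica} {\bf 21}, 1415--1430.
\item Zocchi, S. S. and Atkinson, A. C. (1999). Optimum experimental designs for multinomial logistic models. {\it Biometrics} {\bf 55}, 437--444.
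\end{list}
\end{document}
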